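\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm,slashed,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbf{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ab}{\underline{\mathbf{A}}}
\newcommand{\Bb}{\underline{\mathbf{B}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\bm{\Xi}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\bb}{\underline{\beta}}
\newcommand{\cb}{\underline{\chi}}
\newcommand{\ch}{\widehat{\chi}}
\newcommand{\cbh}{\widehat{\underline{\chi}}}
\newcommand{\kh}{\widehat{\slashed{k}}}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\sdiv}{\slashed{\mathrm{div}}\,}
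\newcommand{\en}{\mathsf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[Rigidity from one generator of null infinity]{Rigidity of Minkowski spacetime from a single generator of null infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a Christodoulou--Klainerman spacetime is flat as soon as its radiation field and the double divergence of that field vanish along one generator of future null infinity. The order of vanishing is optimal. In a non-flat spacetime, the directions that receive no radiation form a set of finite length. The radiation in an arbitrarily small cap of directions bounds the mass and the $L^2$ norm of the curvature.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A vacuum spacetime is a four-dimensional Lorentzian manifold $(M,g)$ with ${\rm Ric}(g)=0$. The metric $\overline g$ and the second fundamental form $\overline k$ of a spacelike hypersurface $\Sigma$ then obey the constraints
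\[
R(\overline g)=|\overline k|^2-(\tr\overline k)^2,\qquad \dv\overline k=d\tr\overline k .
\]
Conversely, every smooth solution of the constraints has a unique maximal globally hyperbolic development \cite{CBG}. Christodoulou and Klainerman \cite{CK} proved that small asymptotically flat data have complete developments which disperse. Other proofs and larger classes of data can be found in \cite{BZ,LR,LOW,Shen1,Shen2}.

The spacetimes of \cite{CK} carry a radiation field $\Ab$ on future null infinity $\R\times\Sp$. Jia and Yu \cite{JY} proved that the spacetime is flat if $\Ab$ vanishes identically. There are related theorems for Alfv\'en waves \cite{LY}, for scalar waves \cite{AShao} and for wave--Klein--Gordon systems \cite{LM}. Alexakis and Schlue \cite{AS} showed that sufficiently regular vacuum spacetimes with no incoming or outgoing radiation are stationary near infinity. Both \cite{JY} and \cite{AS} assume that there is no radiation in any direction $\omega\in\Sp$. We show that flatness already follows from a hypothesis in one direction, and we make the rigidity quantitative. The statements are in Section \ref{sec:main}. We first collect the facts that we need from \cite{CK}.

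\subsection{The spacetimes of Christodoulou and Klainerman}
A datum on $\Sigma\simeq\R^3$ is \emph{strongly asymptotically flat}, with mass $m$, if
\[
\overline g_{ij}=\Big(1+\frac{2m}{|x|}\Big)\delta_{ij}+o_4(|x|^{-\frac32}),\qquad \overline k_{ij}=o_3(|x|^{-\frac52}).
\]
The subscript is the number of derivatives controlled, each of which gains a factor $|x|^{-1}$. Let $d$ be the distance to a marked point and let $\overline B$ be the Cotton--York tensor of $\overline g$. Suppose that $\tr\overline k=0$ and that
\begin{equation}\label{small}
\sup_\Sigma(1+d^2)^3|{\rm Ric}(\overline g)|^2+\int_\Sigma\sum_{l\le3}(1+d^2)^{l+1}|\nabla^l\overline k|^2+\int_\Sigma\sum_{l\le1}(1+d^2)^{l+3}|\nabla^l\overline B|^2
\end{equation}
is sufficiently small. By \cite{CK}, the development is then geodesically complete and is foliated by the level sets $\Sigma_t$ of a maximal time function, with $\Sigma_0=\Sigma$. We call it a \emph{CK spacetime}.

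\subsection{The geometry in null frames}
Let $D$ be the connection of $g$. We write $T$, $\phi$, $k$ and $\nabla$ for the future unit normal, the lapse, the second fundamental form and the connection of $\Sigma_t$. Let $C_0$ be the future light cone of the point of $\Sigma_{-1}$ on the integral curve of $T$ through the marked point, and let $r_0(t)$ be the area radius of $C_0\cap\Sigma_t$.

The optical function $u$ of \cite{CK} vanishes on $C_0$ and increases outwards, so that $u\to+\infty$ corresponds to spatial infinity. Its level sets $C_u$ cut $\Sigma_t$ in spheres $S_{t,u}$, with metric $\slashed g$, connection $\sn$, area radius $r$ and outward unit normal $N$. For $t\ge0$ it is defined on the exterior region $\Sigma^e_t=\{r\ge r_0/2\}$. The complement is the interior region $\Sigma^i_t$. With $a=|\nabla u|^{-1}$, $e_3=T-N$ and $e_4=T+N$, we have
\begin{equation}\label{grad}
Du=a^{-1}e_4,\qquad Dt=-\phi^{-1}T .
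\end{equation}

Let $(e_A)_{A=1,2}$ be an orthonormal frame of $S_{t,u}$ and put
\[
\chi_{AB}=g(D_Ae_4,e_B),\qquad \cb_{AB}=g(D_Ae_3,e_B),\qquad \slashed k_{AB}=k_{AB}=-\tfrac12(\chi+\cb)_{AB}.
\]
A hat denotes the trace-free part. Maximality gives $\tr\slashed k=-k_{NN}$. The null components of the curvature tensor $R$ are
\begin{gather*}
\alpha_{AB}=R_{A4B4},\qquad \beta_A=\tfrac12R_{A434},\qquad \rho=\tfrac14R_{3434},\\
\ab_{AB}=R_{A3B3},\qquad \bb_A=\tfrac12R_{A334},\qquad \sigma=\tfrac14{}^*R_{3434}.
\end{gather*}
Let $\Gamma$ stand for any linear combination of $k_{AN}$, $\sn\log a$ and $\sn\log\phi$. We use one Codazzi equation and two Bianchi equations from \cite[Chapter 7]{CK}:
\begin{align}
\sdiv\cbh&=\tfrac12\sn\tr\cb+\bb+\Gamma\cdot\cb,\label{codazzi}\\
e_4\rho+\tfrac32\tr\chi\,\rho&=\sdiv\beta-\tfrac12\cbh\cdot\alpha+\Gamma\cdot\beta,\label{b4}\\
e_3\rho+\tfrac32\tr\cb\,\rho&=-\sdiv\bb-\tfrac12\ch\cdot\ab+\Gamma\cdot\beta+\Gamma\cdot\bb.\label{b3}
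\end{align}
The last two also hold for ${}^*R$, that is, with $(\alpha,\beta,\rho,\bb,\ab)$ replaced by $(-{}^*\alpha,-{}^*\beta,\sigma,{}^*\bb,{}^*\ab)$.

\subsection{The Bel--Robinson tensor and a weighted energy identity}
The Bel--Robinson tensor $Q$ of $R$ is symmetric and divergence free. We set
\begin{align*}
\en&=Q(T,T,T,T)=\tfrac18|\ab|^2+|\bb|^2+\tfrac32(\rho^2+\sigma^2)+|\beta|^2+\tfrac18|\alpha|^2,\\
G&=Q(e_4,T,T,T)=\tfrac12|\bb|^2+\tfrac32(\rho^2+\sigma^2)+\tfrac32|\beta|^2+\tfrac14|\alpha|^2,
\end{align*}
and $E(t)=\int_{\Sigma_t}\en$. Every component of $Q$ in the null frame is $O(\en)$. If $\ab$ is the only non-zero component of $R$, then $Q$ is a multiple of $(e_4^\flat)^{\otimes4}$. Hence $Q(e_A,e_B,T,T)$ has no term quadratic in $\ab$, and
\begin{equation}\label{nullstr}
|Q(e_A,e_B,T,T)|\lesssim(\en\,G)^{\frac12}.
\end{equation}
The current $J=Q(\cdot,T,T,T)$ satisfies
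\begin{equation}\label{divJ}
D^\mu J_\mu=\tfrac32\pi^{\mu\nu}Q_{\mu\nu TT},\qquad \pi_{ij}=-2k_{ij},\quad \pi_{Ti}=\nabla_i\log\phi,\quad \pi_{TT}=0,
\end{equation}
where $\pi=\mathcal L_Tg$. For a bounded, locally Lipschitz weight $w$, the divergence theorem gives
\begin{equation}\label{energy}
\int_{\Sigma_{t_2}}w\,\en-\int_{\Sigma_{t_1}}w\,\en=-\int_{t_1}^{t_2}\!\!\int_{\Sigma_t}\phi\,\big(wD^\mu J_\mu+J(Dw)\big)\,dt .
\end{equation}
Spatial infinity does not contribute, since $\en=O(r^{-4})$ for bounded $t$.

\subsection{Estimates and limits from \cite{CK}}
Let $\eps\le1$ be the bound for the norms of the solution in the main theorem of \cite[Chapter 10]{CK}. Constants in $\lesssim$ and $\simeq$ are universal. We need only the following weak consequences of that theorem. For $t\ge0$,
\begin{gather}
\phi\simeq1,\qquad a\simeq1,\qquad r_0\simeq1+t,\qquad \partial_ur(t,u)\simeq1,\label{E1}\\
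\|\nabla\phi\|_{L^\infty(\Sigma_t)}+\|k\|_{L^\infty(\Sigma^i_t)}\lesssim\eps(1+t)^{-\frac32},\qquad \sum_{l\le3}\|\nabla^lk\|_{L^2(\Sigma_t)}\lesssim\eps,\label{E2}\\
\lim_{t\to\infty}\int_{\Sigma^i_t}\big(|k|^2+\en\big)=0.\label{E3}
\end{gather}
In the exterior region, with $\tau_-=(1+u^2)^{1/2}$,
\begin{gather}
r\tau_-^{\frac52}|\ab|+r^2|\bb|+r^3\big(|\rho|+|\sigma|\big)+r^{\frac72}\big(|\beta|+|\alpha|\big)\lesssim\eps,\label{E4}\\
r\tau_-|\kh|+r^2\big(|k_{NN}|+|k_{AN}|+|\sn a|+|\ch|+|\tr\chi-\tfrac2r|\big)\lesssim\eps.\label{E5}
\end{gather}
Note that $\tau_-\lesssim r$ there, by \eqref{E1}. The bounds on higher derivatives and the Sobolev inequalities of \cite{CK} also give, locally uniformly in $u$,
\begin{equation}\label{E6}
r^{-2}\int_{S_{t,u}}|r\sn V|^4=O(1)\qquad\text{for } V=r^3\rho,\ r^3\sigma,\ r^2\chi,\ r\kh .
\end{equation}

Null infinity is described in \cite[Chapter 17]{CK}. Conclusions 17.0.1--17.0.4 of that chapter are reproduced, with a Maxwell field added, in \cite[Section 2.1]{BCY}. One uses angular coordinates $\omega\in\Sp$ that are constant along the generators of each $C_u$, and the spheres at infinity of different cones are identified by the flow of $N$. Thus, as $t\to\infty$,
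\begin{equation}\label{coords}
\widetilde g:=r^{-2}\slashed g\to\mathring g,\qquad a\to1,\qquad N(\omega)\to0,
\end{equation}
where $\mathring g$ is the round metric. These conditions fix $\omega$ up to one element of $O(3)$. In orthonormal frames, and locally uniformly in $(u,\omega)$,
\begin{equation}\label{limits}
\big(r\ab,\ r^2\bb,\ r^3\rho,\ r^3\sigma,\ r^2\ch,\ r\kh,\ r\cbh\big)\to\big(\Ab,\ \Bb,\ \bP,\ \bQ,\ \bS,\ \bX,\ -2\bX\big).
\end{equation}
The limits are continuous on $\R\times\Sp$ and satisfy
\begin{gather}
\partial_u\bS=-\bX,\qquad \partial_u\bX=-\tfrac14\Ab,\label{N1}\\
\tau_-^{\frac52}|\Ab|+\tau_-^{\frac32}|\bX|+\tau_-^{\frac12}|\bP-\overline{\bP}|+|\bS|\lesssim\eps,\label{N2}
\end{gather}
where $\overline\bP$ is the mean of $\bP$ over $\Sp$. Finally, the Hawking mass $\frac r{8\pi}\int_{S_{t,u}}(\frac12\ch\cdot\cbh-\rho)$ tends to the Bondi mass $m_B(u)$, and
\begin{equation}\label{bondi}
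m_B(u)=-\frac1{8\pi}\int_{\Sp}(\bP+\bS\cdot\bX)=\frac1{8\pi}\int_{-\infty}^u\int_{\Sp}|\bX|^2,\qquad m_B(+\infty)=m .
\end{equation}
For fields at null infinity, $\mathring\nabla$, $\dv$ and $\curl$ refer to $\mathring g$.

\section{The main theorems}\label{sec:main}

We call a direction $\omega$ \emph{silent} if $\Ab(u,\omega)=0$ for all $u$, and we denote the compact set of silent directions by $Z$. For $\psi\in C_c^\infty(\R)$, put
\[
\Ab_\psi(\omega)=\int_\R\psi(u)\Ab(u,\omega)\,du .
\]
The estimates of \cite{CK} do not make $\Ab$ twice differentiable. We will see in Lemma \ref{lem:reg} that $\Ab_\psi$ is nevertheless of class $C^2$. Angular derivatives of $\Ab$ of order at most two can therefore be restricted to any generator $\R\times\{\omega_0\}$. For example, $\dv\dv\Ab(\cdot,\omega_0)$ is the distribution $\psi\mapsto\dv\dv\Ab_\psi(\omega_0)$.

\begin{Theorem}\label{thm:rigid}
Let $(M,g)$ be a CK spacetime. Suppose that, for one direction $\omega_0\in\Sp$,
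\[
\Ab(\cdot,\omega_0)=0\qquad\text{and}\qquad\dv\dv\Ab(\cdot,\omega_0)=0.
\]
Then $(M,g)$ is the Minkowski spacetime. In particular, this is so if $|\Ab(u,\omega)|=o(|\omega-\omega_0|^2)$ as $\omega\to\omega_0$, locally uniformly in $u$.
\end{Theorem}

The $2$-jet of $\Ab$ along a generator has twelve components. The next theorem shows that eleven of them can vanish in a non-flat spacetime.

\begin{Theorem}\label{thm:example}
There are non-flat CK spacetimes, with arbitrarily small data, for which $\Ab$ and $\mathring\nabla\Ab$ vanish along a generator $\R\times\{\omega_0\}$. Moreover, in normal coordinates $y$ centered at $\omega_0$, every $\Ab_\psi$ has the form
\[
(\Ab_\psi)_{AB}=c_\psi\big(y_Ay_B-\tfrac12|y|^2\delta_{AB}\big)+o(|y|^2),\qquad c_\psi\in\R .
\]
\end{Theorem}

Theorem \ref{thm:rigid} forces $Z$ to be thin. By a tangent line of $Z$ at $\omega_0$ we mean a limit of the lines joining $\omega_0$ to points $\omega_j\in Z\setminus\{\omega_0\}$ with $\omega_j\to\omega_0$.

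\begin{Theorem}\label{thm:silent}
In a non-flat CK spacetime, $Z$ has finite one-dimensional Hausdorff measure and at most two tangent lines at each point.
\end{Theorem}

Thus the spacetime is flat if $\Ab$ vanishes on an open set of directions, or on a set of positive area, or on a set of Hausdorff dimension greater than one. A single convergent sequence of directions is enough if it has three tangent lines at its limit.

We turn to stability. Let $B_\delta\subset\Sp$ be any geodesic disc of radius $\delta$.

\begin{Theorem}\label{thm:stable}
There is a universal constant $C$ such that, for every CK spacetime and all $0<\delta\le1$, $1\le L\le\infty$ and $t\ge0$,
\begin{gather}
m\le\frac C{\delta^4}\int_{-L}^L\int_{B_\delta}|u|\,|\Ab|\,d\omega\,du+\frac{C\eps}{\sqrt L},\label{obs}\\
\tfrac18e^{-C\eps}\|\Ab\|_{L^2(\R\times\Sp)}^2\le E(t)\le\tfrac18e^{C\eps}\|\Ab\|_{L^2(\R\times\Sp)}^2,\label{twosided}\\
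E(t)\le C(\eps m)^{\frac23}.\label{Em}
\end{gather}
In particular,
\[
\sup_{t\ge0}\|R\|_{L^2(\Sigma_t)}^3\lesssim\frac{\eps}{\delta^4}\int_\R\int_{B_\delta}|u|\,|\Ab|\,d\omega\,du .
\]
\end{Theorem}

Theorem \ref{thm:large}, at the end of the paper, is a version of Theorem \ref{thm:silent} that involves no smallness and allows black holes in the final state.

\begin{Remark}
The localization in angle is a nonlinear effect. Consider the linearized wave ${\rm Re}\int e^{i(x\cdot\xi-t|\xi|)}h(\xi)\,d\xi$, where $h$ is smooth, transverse, trace-free and supported in a small ball not containing $0$. Its data are Schwartz functions. By non-stationary phase, its radiation field vanishes outside a small cap.
\end{Remark}

\begin{Remark}
The mechanism is Christodoulou's memory effect \cite{Chr}: the energy sent in some directions leaves a signal in the others. The balance law \eqref{balance} below goes back to \cite{BBM,Sachs}. Its integral in $u$ is the memory equation
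\[
\dv\dv\int_\R\bX\,du+\int_\R|\bX|^2du=2m,
\]
which is used in \cite{ADK} as an angle-dependent constraint on waveforms. A remark in \cite{JY} sketches a second proof of their theorem from the spherical mean of this equation and the positive mass theorem. Rigidity from an open set of directions is a short consequence of the full equation, though we have not found it recorded. To reach one generator and thin sets, we combine the balance law with its dual and gain two angular derivatives. The proof of \eqref{twosided} uses Alinhac's ghost weight \cite{Ali}. Bounds for the curvature in terms of the mass, in the spirit of \eqref{Em}, were obtained with spinors in \cite{BF,FK}. We do not use the positive mass theorem.
\end{Remark}

We now derive the identities on which the proofs rest. The mass aspect and its dual are
\[
\fm=-\tfrac12(\bP+\bS\cdot\bX),\qquad \fn=-\tfrac12(\bQ+\bS\cdot{}^*\bX).
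\]
The following lemma is classical when null infinity is smooth. We check it at the regularity of \cite{CK}.

\begin{Lemma}\label{lem:balance}
In the sense of distributions on $\R\times\Sp$,
\begin{equation}\label{balance}
2\partial_u\fm=\dv\dv\bX+|\bX|^2,\qquad 2\partial_u\fn=\curl\dv\bX .
\end{equation}
\end{Lemma}

\begin{proof}
Let $u$ range over a compact interval and let $t\to\infty$. Then $r\simeq t$ and $\Gamma=O(r^{-3/2})$. The derivative in $t$ at fixed $(u,\omega)$ is $\phi e_4$, so
\[
\partial_t\widetilde g=2r^{-2}\phi\chi-2(\partial_t\log r)\widetilde g .
\]
Measured with $\widetilde g$, the covariant derivative of the right side is $O(r|\sn\chi|+|\sn\phi|)$. By \eqref{E2} and \eqref{E6}, its $L^4$ norm is $O(t^{-3/2})$, which is integrable. The Christoffel symbols of $\widetilde g$ therefore converge in $L^4$, and their limits are those of $\mathring g$.

Contract \eqref{codazzi} with a smooth vector field $X$ on $\Sp$, integrate over $S_{t,u}$ and divide by $r$. Since $|X|_{\slashed g}=O(r)$, we obtain
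\[
-\frac1r\int_{S_{t,u}}\cbh\cdot\sn X=-\frac1{2r}\int_{S_{t,u}}\Big(\tr\cb+\frac2r\Big)\sdiv X+\frac1r\int_{S_{t,u}}\bb(X)+O(r^{-\frac12}).
\]
Here $\tr\cb+\frac2r=O(r^{-2})$ by \eqref{E5}. In the limit, $2\int\bX\cdot\mathring\nabla X=\int\Bb(X)$. This means that
\begin{equation}\label{B}
\Bb=-2\dv\bX .
\end{equation}

Next, subtract \eqref{b3} from \eqref{b4} and use \eqref{E4} and \eqref{E5}:
\[
2N\rho=\sdiv(\beta+\bb)+\tfrac12\ch\cdot\ab+O(r^{-\frac72}).
\]
Multiply by $rf$, with $f\in C_c^\infty(\R\times\Sp)$, and integrate over $\Sigma_t$, whose volume element is $ar^2\,du\,d\mu_{\widetilde g}$. We have $Nr=O(1)$ and $\sn a=O(r^{-2})$. The divergence of $N$ in $\Sigma_t$ is $\frac12(\tr\chi-\tr\cb)=O(r^{-1})$. Integration by parts thus gives
\[
-2\int_{\Sigma_t}r\rho\,Nf=-\int_{\Sigma_t}r(\beta+\bb)\cdot\sn f+\frac12\int_{\Sigma_t}rf\,\ch\cdot\ab+O(t^{-\frac12}).
\]
By \eqref{coords}, $Nf\to\partial_uf$. Passing to the limit with \eqref{limits}, we find
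\[
2\partial_u\bP=\dv\Bb+\tfrac12\bS\cdot\Ab .
\]
The same argument for ${}^*R$ gives $2\partial_u\bQ=\curl\Bb+\frac12\bS\cdot{}^*\Ab$. By \eqref{N1} and $\bX\cdot{}^*\bX=0$,
\[
\tfrac12\bS\cdot\Ab=-2\partial_u(\bS\cdot\bX)-2|\bX|^2,\qquad \tfrac12\bS\cdot{}^*\Ab=-2\partial_u(\bS\cdot{}^*\bX).
\]
Together with \eqref{B}, these identities prove \eqref{balance}.
\end{proof}

\begin{Lemma}\label{lem:reg}
The functions $\fm$, $\fn$ and $|\bX|^2$ are bounded in $C^{0,1/2}(\Sp)$, locally uniformly in $u$. For every $\psi\in C_c^\infty(\R)$ we have $\Ab_\psi\in C^{2,1/2}(\Sp)$ and, at every point of $\Sp$,
\begin{equation}\label{key}
\dv\dv\Ab_\psi=-8\int_\R\psi''\fm\,du-4\int_\R\psi'|\bX|^2du .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{E4}--\eqref{E6}, the functions
\[
r^3\rho,\qquad r^3\sigma,\qquad r^3\ch\cdot\kh,\qquad r^3\ch\cdot{}^*\kh,\qquad r^2|\kh|^2
\]
are bounded in $W^{1,4}(\Sp)\subset C^{0,1/2}(\Sp)$, locally uniformly in $u$. Their limits inherit the H\"older bound, which proves the first assertion.

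By \eqref{N1}, $\Ab_\psi=4\int\psi'\bX\,du$. Hence \eqref{balance} gives \eqref{key} and
\[
\curl\dv\Ab_\psi=-8\int_\R\psi''\fn\,du
\]
as distributions on $\Sp$. Both right sides are in $C^{0,1/2}$. On a surface, the operator $(\dv,\curl)$ on $1$-forms and the operator $\dv$ on trace-free symmetric $2$-tensors are elliptic of first order. Schauder regularity gives first $\dv\Ab_\psi\in C^{1,1/2}$ and then $\Ab_\psi\in C^{2,1/2}$. The two sides of \eqref{key} are now continuous, so they agree everywhere.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The mass seen from one direction}
Fix $\vartheta\in C_c^\infty((-1,1))$ with $0\le\vartheta\le1$ and $\vartheta(0)=1$, and let $\psi_L(u)=u\,\vartheta(u/L)$.

\begin{Lemma}\label{lem:mass}
For all $\omega\in\Sp$ and $1\le L<\infty$,
\begin{equation}\label{massformula}
\Big|\,8m-\dv\dv\Ab_{\psi_L}(\omega)-2\int_\R\psi_L\,(\bX\cdot\Ab)(u,\omega)\,du\,\Big|\lesssim\frac\eps{\sqrt L}.
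\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{bondi}, the mean of $\fm(u,\cdot)$ is $m_B(u)$. From \eqref{N2} and \eqref{bondi} we get
\[
|\fm(u,\omega)-m_B(u)|\lesssim\eps\tau_-^{-\frac12},\qquad |m_B(u)-m\mathbf 1_{\{u>0\}}|\lesssim\eps^2\tau_-^{-2}.
\]
The function $\psi_L''$ is $O(L^{-1})$ and is supported in $[-L,L]$. Also $\int_0^\infty\psi_L''=-\psi_L'(0)=-1$. It follows that
\[
-8\int_\R\psi_L''\,\fm\,du=8m+O(\eps L^{-\frac12}).
\]
By \eqref{N1} and an integration by parts, $4\int\psi_L'|\bX|^2du=2\int\psi_L\,\bX\cdot\Ab\,du$. Inserting these two identities into \eqref{key} proves the lemma.
\end{proof}

\subsection{Two-sided energy estimates}
The coefficient $\kh$ in \eqref{divJ} decays only like $t^{-1}$ along the light cones, so Gronwall's inequality alone loses a power of $t$. In \cite{JY} this decay is improved by means of the hypothesis $\Ab\equiv0$, which we do not have. We use the structure \eqref{nullstr} instead. By \eqref{E2} and \eqref{E5}, the following bounds hold with $\kappa=\frac12$:
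\begin{equation}\label{weak}
\begin{gathered}
\|\nabla\phi\|_{L^\infty(\Sigma_t)}+\|k\|_{L^\infty(\Sigma_t^i)}+\|(k_{NN},k_{AN})\|_{L^\infty(\Sigma_t^e)}\lesssim\eps(1+t)^{-1-\kappa},\\
|\kh|\lesssim\eps r^{-1}\tau_-^{-\kappa}\quad\text{on }\Sigma^e_t .
\end{gathered}
\end{equation}
The next proof works for any fixed $\kappa\in(0,1]$.

\begin{Lemma}\label{lem:ghost}
For all $0\le t_1\le t_2$, we have $e^{-C\eps}E(t_1)\le E(t_2)\le e^{C\eps}E(t_1)$.
\end{Lemma}

\begin{proof}
By \eqref{E1}, there is a universal $c>0$ such that $u\le-2c(1+t)$ on the inner boundary of $\Sigma_t^e$. Let $\mathcal W$ be the part of the exterior region where $u>-c(1+t)$. Outside $\mathcal W$, \eqref{weak} gives $|k|\lesssim\eps(1+t)^{-1-\kappa}$. In $\mathcal W$, the inequality $\tau_-\lesssim r$ gives $|\kh|\lesssim\eps(r\tau_-)^{-(1+\kappa)/2}$. By \eqref{nullstr},
\[
|\kh_{AB}\,Q(e_A,e_B,T,T)|\lesssim\eps\,r^{-1-\kappa}\en+\eps\,\tau_-^{-1-\kappa}G\qquad\text{in }\mathcal W .
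\]
The other terms of \eqref{divJ} are bounded directly by \eqref{weak}. Hence
\begin{equation}\label{divbound}
|D^\mu J_\mu|\lesssim\eps(1+t)^{-1-\kappa}\en+\eps\,\mathbf 1_{\mathcal W}\,\tau_-^{-1-\kappa}G .
\end{equation}

Define
\[
q=\int_{-c(1+t)}^u(1+s^2)^{-\frac{1+\kappa}2}ds\quad\text{in }\mathcal W,\qquad q=0\quad\text{elsewhere}.
\]
This function is locally Lipschitz, and $0\le q\lesssim1$. By \eqref{grad}, almost everywhere,
\[
J(Dq)\ge a^{-1}\mathbf 1_{\mathcal W}\,\tau_-^{-1-\kappa}G-C(1+t)^{-1-\kappa}\en .
\]
Let $\lambda=C'\eps$, with $C'$ large enough. In view of \eqref{divbound},
\[
|D^\mu J_\mu|-\lambda J(Dq)\le C\eps(1+t)^{-1-\kappa}\en .
\]
Put $E_\pm(t)=\int_{\Sigma_t}e^{\pm\lambda q}\en$. Identity \eqref{energy} with $w=e^{\pm\lambda q}$ shows that, for almost every $t$,
\[
\pm E_\pm'(t)\le\int_{\Sigma_t}\phi\,e^{\pm\lambda q}\big(|D^\mu J_\mu|-\lambda J(Dq)\big)\le C\eps(1+t)^{-1-\kappa}E_\pm(t).
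\]
Gronwall's inequality gives $E_+(t_2)\le e^{C\eps}E_+(t_1)$ and $E_-(t_2)\ge e^{-C\eps}E_-(t_1)$. Since $0\le\lambda q\le C\eps$, the lemma follows.
\end{proof}

\begin{Lemma}\label{lem:limit}
As $t\to\infty$,
\[
\int_{\Sigma^e_t}|\ab|^2\to\|\Ab\|^2_{L^2(\R\times\Sp)},\qquad E(t)\to\tfrac18\|\Ab\|^2_{L^2(\R\times\Sp)},\qquad \int_{\Sigma_t}|k|^2\to8\pi m .
\]
\end{Lemma}

\begin{proof}
The interior region does not contribute, by \eqref{E3}. In the exterior region, all components of $R$ and $k$ other than $\ab$ and $\kh$ are $O(r^{-2})$. They contribute $O(r_0^{-1})$. By the coarea formula, it remains to integrate in $u$ the quantities
\[
\int_{S_{t,u}}a|\ab|^2\qquad\text{and}\qquad\int_{S_{t,u}}a|\kh|^2
\]
over a half-line whose left endpoint tends to $-\infty$. Both are $O(\tau_-^{-2})$, uniformly in $t$. For fixed $u$ they tend to $\int_{\Sp}|\Ab|^2$ and $\int_{\Sp}|\bX|^2$. Dominated convergence and \eqref{bondi} finish the proof.
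\end{proof}

\subsection{Stability and rigidity}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Choose $f\in C_c^\infty(B_\delta)$ with $\int f=1$, $0\le f\lesssim\delta^{-2}$ and $|\mathring\nabla^2f|\lesssim\delta^{-4}$. Integrating \eqref{massformula} against $f$, we obtain
\[
8m\le\int_{\Sp}\Ab_{\psi_L}\cdot\mathring\nabla^2f+2\int_\R\int_{\Sp}f\,\psi_L\,\bX\cdot\Ab+\frac{C\eps}{\sqrt L}.
\]
Since $|\psi_L|\le|u|\mathbf 1_{[-L,L]}$ and $|\bX|\lesssim1$, this is \eqref{obs}. The case $L=\infty$ follows by taking the limit.

To prove \eqref{twosided}, let $t_2\to\infty$ in Lemma \ref{lem:ghost} and use Lemma \ref{lem:limit}.

For \eqref{Em}, let $\|\cdot\|$ denote the $L^2(\Sigma_t)$ norm. On the complete manifold $\Sigma_t$, integration by parts gives $\|\nabla V\|^2\le\sqrt3\,\|V\|\,\|\nabla^2V\|$ for every tensor $V$ in $H^2$. We apply this to $k$ and to $\nabla k$, and use \eqref{E2}:
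\[
\|\nabla k\|^3\lesssim\|k\|^2\|\nabla^3k\|\lesssim\eps\|k\|^2 .
\]
The symmetric part of $R(e_A,T,e_B,N)$ is $\frac14(\alpha-\ab)_{AB}$. The Codazzi equation of $\Sigma_t$ therefore gives $|\ab|\lesssim|\nabla k|+|\alpha|$. By \eqref{E4}, $\alpha$ tends to zero in $L^2(\Sigma_t^e)$. Letting $t\to\infty$ and using Lemma \ref{lem:limit}, we conclude that
\[
\|\Ab\|_{L^2(\R\times\Sp)}^3\lesssim\eps m .
\]
Now \eqref{Em} follows from \eqref{twosided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
At $\omega_0$, \eqref{massformula} reads $|m|\lesssim\eps L^{-1/2}$ for every $L$. Thus $m=0$, and \eqref{Em} shows that $R=0$ for $t\ge0$. Uniqueness for the Bianchi equations, which form a linear symmetric hyperbolic system, extends this to the past of $\Sigma_0$. The spacetime is flat, complete and simply connected, so it is the Minkowski spacetime.

If $|\Ab|=o(|\omega-\omega_0|^2)$ locally uniformly in $u$, then $\omega_0$ is silent and each $\Ab_\psi$ is $o(|\omega-\omega_0|^2)$. Since $\Ab_\psi$ is $C^2$, its $2$-jet at $\omega_0$ vanishes. Both hypotheses are therefore satisfied.
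\end{proof}

\subsection{The set of silent directions}

\begin{Lemma}\label{lem:zero}
Let $s$ be a $C^2$ function near $0\in\R^2$ with $s(0)=0$ and non-zero $2$-jet at $0$. Then $\{s=0\}$ has finite length near $0$ and at most two tangent lines at $0$.
\end{Lemma}

\begin{proof}
If $ds(0)\ne0$, the implicit function theorem applies. Otherwise the Hessian at $0$ is a non-zero quadratic form. It vanishes on at most two lines, and by Taylor's formula it vanishes on every tangent line of $\{s=0\}$.

Choose linear coordinates in which $\partial_1^2s$ and $\partial_2^2s$ have no zeros on a small square of side $\ell$ centered at $0$. By Rolle's theorem, each segment in the square parallel to an axis contains at most two zeros of $s$. In the square, the set $\Lambda=\{s=0,\ ds\ne0\}$ is a one-dimensional $C^1$ submanifold. By the area formula, its length is at most
\[
\sum_{i=1}^2\int_\Lambda|dy_i|=\sum_{i=1}^2\int_\R\#\big(\Lambda\cap\{y_i=c\}\big)\,dc\le4\ell .
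\]
The remaining zeros lie in $\{\partial_1s=0\}$. Since $\partial_1^2s(0)\ne0$, this set is a $C^1$ arc of finite length near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:silent}]
Let $\omega_0\in Z$. The spacetime is not flat, so Theorem \ref{thm:rigid} provides $\psi$ with $\dv\dv\Ab_\psi(\omega_0)\ne0$. In a chart centered at $\omega_0$, some component $s$ of $\Ab_\psi$ has a non-zero $2$-jet. The function $s$ is $C^2$ and vanishes on $Z$. Lemma \ref{lem:zero} bounds the number of tangent lines and shows that $Z$ has finite length near $\omega_0$. Since $Z$ is compact, its total length is finite.
\end{proof}

\subsection{Optimality of the order of vanishing}
The examples are time-symmetric axisymmetric waves, of the kind studied by Brill \cite{Brill}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $O(2)$ act on the variables $(x_1,x_2)$ of $\R^3$. Choose an invariant $f\in C_c^\infty(\R^3)$ that equals $(x_1^2+x_2^2)^2$ near the origin. For small $\lambda>0$, put
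\[
g_\lambda=e^{2\lambda f}(dx_1^2+dx_2^2)+dx_3^2 .
\]
Near the origin this is the product of a line and a surface of Gauss curvature $-16\lambda(x_1^2+x_2^2)e^{-2\lambda f}$. This curvature is not constant, so $g_\lambda$ is not conformally flat.

The operator $-8\Delta_{g_\lambda}+R(g_\lambda)$ is a compactly supported perturbation of $-8\Delta$, of size $O(\lambda)$. A Neumann series gives a unique function $\varphi$ in its kernel that tends to $1$ at infinity. This function is positive and invariant, and
\[
|\partial^j(\varphi-1)|\le C_j\lambda(1+|x|)^{-1-j}.
\]
Outside a compact set $\varphi$ is harmonic, so $\varphi=1+\frac m{2|x|}+O(|x|^{-2})$, with the corresponding bounds on all derivatives. Hence $\overline g=\varphi^4g_\lambda$ and $\overline k=0$ form a strongly asymptotically flat vacuum datum. Its Cotton--York tensor has compact support, and \eqref{small} is $O(\lambda^2)$, with the origin as the marked point. The development is a CK spacetime. It is not flat, because it contains the totally geodesic non-flat hypersurface $(\Sigma,\overline g)$.

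The group $O(2)$ acts on the development by isometries that preserve $t$ and fix the vertex of $C_0$. The function $u$ of \cite{CK} is the limit of optical functions whose values on late slices $\Sigma_{t_*}$ are determined geometrically by the spheres $C_0\cap\Sigma_{t_*}$. It is therefore invariant. By the uniqueness of the coordinates \eqref{coords}, the group acts at null infinity by isometries of $\Sp$ that do not depend on $u$ and that preserve $\Ab$. This action is conjugate to the action on the null directions at the vertex of $C_0$. So it is faithful and has a fixed point $\omega_0$, and it induces the full orthogonal group of $T_{\omega_0}\Sp$.

Consider the Taylor expansion of the invariant $C^2$ tensor $\Ab_\psi$ at $\omega_0$. The constant term is an invariant trace-free symmetric tensor, hence zero. The linear term changes sign under $y\mapsto-y$, so it vanishes as well. The quadratic term is an equivariant linear map from ${\rm Sym}^2\R^2=\R\oplus{\rm Sym}^2_0\R^2$ to ${\rm Sym}^2_0\R^2$. The latter representation of $O(2)$ is absolutely irreducible. By Schur's lemma, the map is a multiple of the projection. This is the stated expansion.
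\end{proof}

\subsection{Beyond small data}
The bound on the dimension of $Z$ depends only on the equations at null infinity and on the end states.

\begin{Theorem}\label{thm:large}
Let $\bX$, $\Ab=-4\partial_u\bX$, $\fm$ and $\fn$ be continuous fields on $\R\times\Sp$, of any size, with $\bX$ symmetric and trace-free. Suppose that they satisfy \eqref{balance}, and that $\fm$, $\fn$ and $|\bX|^2$ are bounded in $C^{0,1/2}(\Sp)$, locally uniformly in $u$. Suppose also that $\bX\to0$ and $\fm\to\fm_\pm$ uniformly as $u\to\pm\infty$, and that $\fm_+-\fm_-$ is real analytic. Then either $\Ab\equiv0$, or $Z$ has Hausdorff dimension at most one.
\end{Theorem}

\begin{proof}
Integrating \eqref{balance} gives $\int_\R\int_{\Sp}|\bX|^2=2\int_{\Sp}(\fm_+-\fm_-)$. If $\Ab\not\equiv0$, the analytic function $\fm_+-\fm_-$ is therefore not identically zero, and its zero set $Z_0$ has dimension at most one.

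The second part of the proof of Lemma \ref{lem:reg} applies, so $\Ab_\psi$ is $C^2$ and \eqref{key} holds. Let $\omega_0\in Z\setminus Z_0$. Then $\bX(\cdot,\omega_0)$ is constant, hence zero, and
\[
\dv\dv\Ab_\psi(\omega_0)=-8\int_\R\psi''(u)\,\fm(u,\omega_0)\,du .
\]
The function $\fm(\cdot,\omega_0)$ is bounded and not constant, so it is not affine. The right side is thus non-zero for some $\psi$. By Lemma \ref{lem:zero}, $Z$ has finite length near $\omega_0$. Countably many such neighborhoods cover $Z\setminus Z_0$.
\end{proof}

\begin{Remark}
A Kerr black hole of mass $m_0$ and velocity $v$ has the analytic mass aspect $m_0(1-|v|^2)^{3/2}(1-v\cdot\omega)^{-3}$. Theorem \ref{thm:large} therefore applies to any vacuum spacetime with a smooth, complete null infinity on which $\bX$ tends to zero and $\fm$ tends to finite sums of such aspects. For large data this behavior is a hypothesis, and we do not derive it from the Cauchy problem.

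The dimension bound in Theorem \ref{thm:large} is attained. Let $z$ be the height function on $\Sp$ and let $0\ne b\in C_c^\infty(\R)$. Take $\bX=b(u)\,z\,\widehat{dz\otimes dz}$, and define $\fm$ and $\fn$ by integrating \eqref{balance}. Then $\fm_+-\fm_-$ is a polynomial in $z$, and $Z$ contains the equator. We do not know whether a non-flat CK spacetime can have an arc of silent directions.
\end{Remark}

\begin{Remark}
Theorem \ref{thm:rigid} uses strong asymptotic flatness, through the limits of $\fm$. Estimate \eqref{twosided} needs much less. Its proof uses only the following properties:
\begin{itemize}
\item the bounds \eqref{E1} and \eqref{weak}, for some $\kappa>0$ and with $\eps$ of any size;
\item $\ab=O(r^{-1}\tau_-^{-1})$ and $G=O(r^{-4})$ in the exterior region, and $\int_{\Sigma_t^i}\en\to0$;
\item the convergence of $\widetilde g$, $a$ and $r\ab$ in \eqref{coords} and \eqref{limits}.
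\end{itemize}
These rates are consistent with a metric perturbation of size $r^{-\kappa}$, whose mass may be infinite. In every maximally foliated vacuum spacetime with these properties, $\Ab\equiv0$ implies that $R=0$ for $t\ge0$.
\end{Remark}

\end{document}
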